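\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\rem}{\noindent{\bf Remark. }}
\newcommand{\cqfd}{\hfill$\Box$\medskip}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}

\title{Slow cusp excursions of dense horocycles and planes\\
and unipotent flows on the space of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
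We determine which noncompact finite volume hyperbolic manifolds contain dense horocycles, or dense geodesic planes, that enter the cusps more slowly than any prescribed function. For planes, they are exactly the arithmetic manifolds of dimension at least $4$. On the space of unimodular lattices, we prove that a unipotent flow has such dense orbits if and only if it has more than one Jordan block. Thus the logarithmic lower bound satisfied by every dense horocycle of a surface does not extend to general unipotent flows, whatever function replaces the logarithm.
\end{abstract}

\section{Introduction}

A logarithm law says that a typical orbit in a noncompact homogeneous space of finite volume reaches, by time $t$, a distance of order $\log t$ from its starting point. The first one is due to Sullivan \cite{Sul}, for geodesics in hyperbolic manifolds, and Kleinbock-Margulis \cite{KlM} treated diagonalizable flows in general. For unipotent flows, almost sure laws were obtained by Athreya-Margulis \cite{AM1,AM2}, Kelmer-Mohammadi \cite{KeM}, Yu \cite{Yu} and Kelmer-Yu \cite{KeY}.

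In view of Ratner's theorems, one may hope that the lower bound in these laws holds for \emph{every} dense unipotent orbit. This is true for horocycles on surfaces \cite{AM1,AM2,Ath}. In higher dimension, it is proved in \cite[Theo.~2.1]{AM2} for orbits of horospherical groups, when the associated diagonal orbit does not diverge. These results leave open the case of a general unipotent flow. The polynomial equidistribution theorems of \cite{LMW,LMWY} do not decide it. They concern particular groups, and at each scale they exclude the points lying very close to an algebraic obstruction.

We show that the hope is unfounded, even if the logarithm is replaced by an arbitrary function tending to infinity. We also determine exactly when this failure occurs, both in hyperbolic manifolds and in the space of lattices.

\medskip
A \emph{rate} is a nondecreasing map $\psi:[0,+\infty[\;\to\;]0,+\infty[$ tending to $+\infty$. Let $M=\Ga\backslash\HH^n$ be a noncompact orientable hyperbolic manifold of finite volume, and let $x_0\in M$. We say that $M$ has \emph{arbitrarily slow dense horocycles} if, for every rate $\psi$, some unit speed horocycle $c:\RR\to M$ has dense image and satisfies
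$$
d(c(t),x_0)\leq\psi(|t|)\quad\text{for all large }|t|\;.
$$
We define \emph{arbitrarily slow dense planes} in the same way, with totally geodesic isometric immersions $\HH^2\to M$, and with $|t|$ replaced by the distance to a base point of $\HH^2$.

A totally geodesic subspace of $\HH^n$ of dimension at least $2$ will be called \emph{cocompact}, or \emph{cofinite}, if its quotient by its stabilizer in $\Ga$ is compact, or has finite volume. Two cocompact subspaces are \emph{adjacent} if their intersection has dimension at least $2$. A \emph{cluster} is a connected component of the resulting graph. A cluster \emph{fills} if no proper cofinite subspace contains all its members.

\begin{theo}\label{theo:horo}
The manifold $M$ has arbitrarily slow dense horocycles if and only if some cluster fills. This never happens if $n\leq 3$. It always happens if $n\geq 4$ and $M$ is arithmetic.
\end{theo}

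For $n=4$, the condition says that two distinct cocompact hyperplanes meet. For planes, using the finiteness theorem of Bader-Fisher-Miller-Stover \cite{BFMS}, we obtain a characterization of arithmeticity.

\begin{theo}\label{theo:plane}
The manifold $M$ has arbitrarily slow dense planes if and only if $n\geq 4$ and $M$ is arithmetic.
\end{theo}

We now turn to the space $\SL_n(\RR)/\SL_n(\ZZ)$ of unimodular lattices, where $n\geq 2$. The depth of a lattice $\Lambda$ in the cusp is
$$
\Delta(\Lambda)=\max\Big\{0,\;\max_{v\in\Lambda-\{0\}}\log\frac1{\|v\|}\Big\}\;.
$$
By \cite[Theo.~2.1]{AM1}, for any nontrivial one-parameter unipotent subgroup $(u_t)_{t\in\RR}$, the upper limit of $\Delta(u_t\Lambda)/\log t$ is $\frac1n$ for almost every $\Lambda$. If $n=2$, it is at least $\frac12$ for every dense orbit.

\begin{theo}\label{theo:flow}
Let $(u_t)_{t\in\RR}$ be a nontrivial one-parameter unipotent subgroup of $\SL_n(\RR)$.

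(1) If $u_1$ has at least two Jordan blocks, then for every rate $\psi$, there is a lattice $\Lambda$ whose orbit is equidistributed and satisfies $\Delta(u_t\Lambda)\leq\psi(|t|)$ for all large $|t|$.

(2) If $u_1$ has only one Jordan block, there is a rate $\psi$ such that every lattice $\Lambda$ with dense orbit satisfies $\limsup_{|t|\to+\infty}\Delta(u_t\Lambda)/\psi(|t|)\geq 1$.
\end{theo}

The rate in (2), like those implicit in Theorems \ref{theo:horo} and \ref{theo:plane}, comes from a compactness argument. We do not prove that it is logarithmic. For unipotent groups normalized by the diagonal group, we do obtain a logarithmic dichotomy. If $I$ is a nonempty proper subset of $\{1,\dots,n\}$, let $U_I$ be the horospherical group whose Lie algebra is spanned by the elementary matrices $E_{ij}$ with $i\in I$ and $j\notin I$.

\begin{theo}\label{theo:pattern}
Let $U$ be a nontrivial connected unipotent subgroup of $\SL_n(\RR)$ normalized by the diagonal group, and let $\Theta_\Lambda(T)=\max\{\Delta(u\Lambda):u\in U,\ \|u-1\|\leq T\}$.

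(1) If $U$ contains some $U_I$, then $\limsup_{T\to+\infty}\Theta_\Lambda(T)/\log T\geq\frac1n$ whenever $U\Lambda$ is dense.

(2) Otherwise, for every rate $\psi$, there is a dense orbit $U\Lambda$ with $\Theta_\Lambda(T)\leq\psi(T)$ for all large $T$.
\end{theo}

The slow orbits are obtained by the nested neighborhoods argument with which Khintchine \cite{Khi} constructed singular vectors. Dani \cite{Dan} and Weiss \cite{Wei} adapted it to produce divergent diagonal orbits; see \cite{KMW,HKN} for recent forms. We apply it to families of \emph{bounded} unipotent orbits. The converse statements rest on a theorem of Mozes-Shah \cite{MS}, which forces any sufficiently slow orbit to arise from a chain of such families. Both mechanisms are given in Section \ref{sec:chain}, and applied in Sections \ref{sec:hyp} and \ref{sec:lat}.

\section{Background on unipotent flows}\label{sec:back}

Let $G$ be $\SL_n(\RR)$ or $\SO(n,1)^\circ$, let $\Ga$ be a nonuniform lattice in $G$, and let $X=G/\Ga$. Let $L$ be a nontrivial closed connected subgroup of $G$ generated by one-parameter unipotent subgroups. An element $g\in G$ is \emph{generic} if the $L$-orbit of $g\Ga$ is dense in $X$.

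Fix a proper continuous map $\Delta:X\to[0,+\infty[$, and a nondecreasing family $(L_T)_{T\geq0}$ of nonempty compact subsets of $L$ whose interiors cover $L$. Put
$$
\Theta_g(T)=\max_{l\in L_T}\Delta(lg\Ga)\;.
$$
This is continuous in $g$ and nondecreasing in $T$. We call $g$ \emph{$\psi$-slow} if $\Theta_g(T)\leq\psi(T)$ for all large $T$. We say that $L$ has \emph{arbitrarily slow dense orbits} if there is a $\psi$-slow generic element for every rate $\psi$. Changing $\Delta$ or $(L_T)$ only amounts to changing the rate. Hence this property is independent of these choices, and is invariant under conjugation of $L$.

\medskip
If $H$ is a closed subgroup and $H\cap\Ga$ is a lattice in $H$, then $H\Ga$ is closed in $G$ \cite[Theo.~1.13]{Rag}. By Baire's theorem, $H$ is then open in $H\Ga$. Therefore
\begin{equation}\label{eq:conn}
\text{every connected subgroup of $G$ contained in $H\Ga$ is contained in $H$.}
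\end{equation}
Let $\cH$ be the set of closed connected subgroups $H$ such that $H\cap\Ga$ is a lattice in $H$ and some nontrivial one-parameter unipotent subgroup of $H$ acts ergodically on $H\Ga/\Ga$. Let $\cH_c$ be the set of $H\in\cH$ for which $H\Ga/\Ga$ is compact. We will use the following two results.

\begin{theo}[Ratner \cite{Ra1,Ra2}, see also {\cite[\S2]{MS}}]\label{theo:ratner}
The set $\cH$ is countable. For every $g\in G$, there is $H_g\in\cH$ containing $g^{-1}Lg$ such that $\overline{Lg\Ga}=gH_g\Ga$. If $L$ is a one-parameter group, every dense orbit is equidistributed.
\end{theo}

We denote by $\mu_g$ the homogeneous probability measure with support $gH_g\Ga/\Ga$.

\begin{theo}[Mozes-Shah {\cite[Theo.~1.1, Coro.~1.1]{MS}}]\label{theo:MS}
Let $(\mu_i)$ be a sequence of probability measures on $X$, each invariant and ergodic under a nontrivial one-parameter unipotent subgroup, which converges to a probability measure $\mu$. Then $\operatorname{supp}\mu=aH\Ga/\Ga$ for some $a\in G$ and $H\in\cH$. Moreover, there are elements $h_i\to1$ of $G$ such that $\operatorname{supp}\mu_i\subset h_i\operatorname{supp}\mu$ for all large $i$.
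\end{theo}

Following Dani-Margulis \cite{DM}, we attach to a closed subgroup $H$ the \emph{tube}
$$
N(H)=\{g\in G\;:\;g^{-1}Lg\subset H\}\;.
$$
It is a real algebraic subset of $G$. It is proper if $H\neq G$, since $G$ is simple. If $H\cap\Ga$ is a lattice in $H$ and $g\in N(H)$, then $Lg\Ga\subset gH\Ga$, so that $H_g\subset H$ by \eqref{eq:conn}. In particular, $g$ is generic if and only if it lies in no tube $N(H)$ with $H\in\cH-\{G\}$.

A closed subset $Y$ of $G$ is \emph{tame} if $\Delta$ is bounded on $LC\Ga/\Ga$ for every compact subset $C$ of $Y$. If $H\cap\Ga$ is cocompact in $H$, every closed subset of $N(H)$ is tame, because $LC\Ga\subset CH\Ga$.

\section{Chains of bounded orbits}\label{sec:chain}

This section contains the two criteria on which all our results rest. The first one produces slow orbits.

Let $\cY$ be a nonempty family of nonempty tame sets, and let $Z$ be a closed subset of $G$. Let $\cY_0(Z)$ be the set of $Y\in\cY$ such that $Y-Z$ is dense in $Y$. Inductively, let $\cY_{j+1}(Z)$ be the set of $Y\in\cY$ such that
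$$
\bigcup_{Y'\in\cY_j(Z)}Y\cap Y'\quad\text{is dense in }Y\;.
$$
Note that $\cY_j(Z)\subset\cY_{j+1}(Z)$. We call $Z$ \emph{avoidable} if $\cY=\bigcup_j\cY_j(Z)$. A closed subset of an avoidable set is avoidable.

\begin{prop}\label{prop:slow}
If $N(H)$ is avoidable for every $H\in\cH-\{G\}$, then $L$ has arbitrarily slow dense orbits.
\end{prop}

\dem Let $\psi$ be a rate. We construct sets $Y_k\in\cY$, relatively compact open sets $O_k$ meeting $Y_k$, and times $T_k$, with $\overline{O_{k+1}}\subset O_k$ and $T_{k+1}\geq T_k+1$, such that
\begin{align}
\Theta_y(T)&<\psi(T_k)\quad\text{for all }y\in Y_k\cap O_k\text{ and }T\geq0\;,\label{eq:a}\\
\Theta_g(T_{k+1})&<\psi(T_k)\quad\text{for all }g\in O_{k+1}\;.\label{eq:b}
\end{align}
Start with any $Y_0$ and any relatively compact open set $O_0$ meeting it. By tameness, \eqref{eq:a} holds if $T_0$ is large.

Suppose that $Y_k,O_k,T_k$ are constructed. Take any $Y_{k+1}\in\cY$ which meets $Y_k\cap O_k$, and any $y\in Y_k\cap Y_{k+1}\cap O_k$. Choose $T_{k+1}\geq T_k+1$ so that $\psi(T_{k+1})$ exceeds the supremum of $\Delta$ on the $L$-orbits of the compact set $Y_{k+1}\cap\overline{O_k}$. By \eqref{eq:a}, we have $\Theta_y(T_{k+1})<\psi(T_k)$. Hence every small enough open neighborhood $O_{k+1}$ of $y$ satisfies \eqref{eq:b}, and also \eqref{eq:a} at step $k+1$.

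We use the freedom in these choices to deal with the tubes $N(H)$, for $H\in\cH-\{G\}$, one after the other. Let $Z$ be the current tube, and suppose that $Y_k\in\cY_j(Z)$. If $j\geq1$, we can choose $Y_{k+1}\in\cY_{j-1}(Z)$. After $j$ steps, we are in the case $j=0$. We then take $Y_{k+1}=Y_k$, $y\notin Z$ and $O_{k+1}$ disjoint from $Z$, and pass to the next tube.

By compactness, there exists $g\in\bigcap_kO_k$. It lies in none of these tubes, so it is generic. If $T\in[T_k,T_{k+1}]$, then $\Theta_g(T)\leq\Theta_g(T_{k+1})<\psi(T_k)\leq\psi(T)$. \cqfd

\begin{coro}\label{coro:coset}
Let $P_1,\dots,P_m$ be closed connected subgroups which generate $G$. For every $i$, let $\cR_i$ be a nonempty subset of $G$ with $P_i\cR_i=\cR_i$. Assume that, for all $i,j$ and $g\in\cR_i$, the coset $P_ig$ is tame and $P_ig\cap\cR_j$ is dense in $P_ig$. Then $L$ has arbitrarily slow dense orbits.
\end{coro}

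\dem Let $\cY$ be the family of these cosets, and let $Z$ be a proper algebraic subset of $G$. We claim that if $Y\in\cY$ and $P_{i_r}\cdots P_{i_1}Y\not\subset Z$, then $Y\in\cY_r(Z)$.

Choose $c\in P_{i_r}\cdots P_{i_1}$ with $cY\not\subset Z$, taking $c=1$ if $r=0$. Since $Y$ is a connected analytic manifold, $Y-c^{-1}Z$ is open and dense in $Y$. This settles the case $r=0$. If $r\geq1$, the points $y\in(Y-c^{-1}Z)\cap\cR_{i_1}$ are dense in $Y$. For each of them, the set $Y'=P_{i_1}y$ belongs to $\cY$, and $P_{i_r}\cdots P_{i_2}Y'$ contains $cy\notin Z$. By induction, $Y'\in\cY_{r-1}(Z)$. This proves the claim.

Since the groups $P_i$ generate $G$, the claim shows that $Z$ is avoidable. Proposition \ref{prop:slow} applies. \cqfd

The second criterion rules out slow orbits. Let $\cB_R$ be the closed set of $g\in G$ such that $\Theta_g(T)\leq R$ for all $T$, and let $\cB=\bigcup_R\cB_R$. By Theorem \ref{theo:ratner}, $\cB$ is the union of the tubes $N(H)$ with $H\in\cH_c$. Consider the smallest equivalence relation on $\cB$ for which any two points of such a tube are equivalent. We call its classes the \emph{chain classes}.

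\begin{lemm}\label{lem:open}
Every chain class meets $\cB_R$ in a relatively open subset.
\end{lemm}

\dem Let $g_i\to g$ in $\cB_R$. It suffices to find a subsequence whose terms are equivalent to $g$. The measures $\mu_{g_i}$ are supported in a fixed compact set, so we may assume that they converge to a compactly supported probability measure. By Theorem \ref{theo:MS}, there are $H\in\cH_c$, $a\in G$ and $h_i\to1$ such that $Lg_i\subset h_iaH\Ga$ for large $i$.

Write $g_i=h_iac_i\ga_i$, with $\ga_i\in\Ga$ and with $c_i$ in a fixed compact subset of $H$. The sequence $(\ga_i)$ is bounded, so we may assume that it is constant, equal to $\ga$. The group $H'=\ga^{-1}H\ga$ belongs to $\cH_c$, and $g_iH'\Ga=h_iaH\Ga$ contains $Lg_i$. By \eqref{eq:conn}, $g_i\in N(H')$. Since this tube is closed, it also contains $g$. \cqfd

\begin{prop}\label{prop:rate}
If no chain class has a generic element in its closure, then there is a rate $\psi$ such that no generic element is $\psi$-slow.
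\end{prop}

\dem Endow $G$ with a complete Riemannian metric, and let $C_R$ be the closed ball of radius $R$ about $1$. Let $R\geq1$ be an integer. By Lemma \ref{lem:open}, the chain classes divide the compact set $\cB_{R+1}\cap C_{R+1}$ into finitely many compact pieces. Hence there is $\epsilon_R>0$ such that any two points of this set at distance at most $2\epsilon_R$ are equivalent. We may assume that $\epsilon_R$ decreases to $0$.

The compact sets $\{g\in C_R:\Theta_g(T)\leq R\}$ decrease as $T$ increases, and their intersection is $\cB_R\cap C_R$. So for some $T=T_R$, this set lies in the open $\epsilon_R$-neighborhood of $\cB_R\cap C_R$. We may assume that $T_R$ increases strictly to $+\infty$. Define $\psi(T)$ as the least integer $R\geq 1$ such that $T\leq T_R$.

Let $g$ be $\psi$-slow. For all large $R$, we have $g\in C_R$ and $\Theta_g(T_R)\leq R$. Thus there is $y_R\in\cB_R\cap C_R$ with $d(g,y_R)<\epsilon_R$. Then $d(y_R,y_{R+1})\leq2\epsilon_R$, so $y_R$ and $y_{R+1}$ are equivalent. Hence $g=\lim y_R$ lies in the closure of one chain class, and is not generic. \cqfd

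\section{Slow horocycles and slow planes}\label{sec:hyp}

Let $G=\SO(n,1)^\circ$ act on the hyperboloid $\HH^n\subset\RR^{n,1}$, and let $\Ga$ and $M$ be as in the introduction. We call a linear subspace $V$ \emph{Lorentzian} if it has signature $(k,1)$ with $k\geq2$. We apply to $V$ the words cocompact, cofinite and adjacent when they apply to $\HH_V=V\cap\HH^n$.

Let $S_V$ be the stabilizer of $V$ in $G$, and let $\Ga_V=\Ga\cap S_V$. Let $G_V=\SO(V)^\circ$, acting trivially on $V^\perp$, so that $S_V^\circ=G_V\times\SO(V^\perp)$. If $V$ is cofinite, then $\Ga_V$ is a lattice in $S_V$. Hence $S_V\Ga$ is closed, and the $\Ga$-translates of $\HH_V$ form a locally finite family.

Fix a Lorentzian subspace $\Pi$ of dimension $3$ and a point $o\in\HH_\Pi$. In this section, $L$ is either a one-parameter unipotent subgroup $U$ of $G_\Pi$, or $G_\Pi$ itself. The sets $g^{-1}Lo$ are the horocycles of $\HH^n$ in the first case, and its geodesic planes in the second. We take $\Delta(g\Ga)=d(\Ga g^{-1}o,x_0)$. We let $L_T$ correspond to the horocyclic arc, or to the disc, of radius $T$ about $o$.

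Let $E$ be the sum of the images of the elements of the Lie algebra of $L$. It is a degenerate plane if $L=U$, and $E=\Pi$ if $L=G_\Pi$. A unipotent isometry preserving $V$ acts trivially on the Euclidean space $V^\perp$. Therefore the tube $Y_V=N(S_V)$ is given by
$$
Y_V=\{g\in G\;:\;g^{-1}E\subset V\}\;.
$$
It is tame if $V$ is cocompact. For every parabolic fixed point $p$ of $\Ga$, let $Y_p$ be the set of $g$ such that $g^{-1}Lg$ fixes $p$. These closed sets are pairwise disjoint, and they are empty if $L=G_\Pi$. The next lemma is well known.

\begin{lemm}\label{lem:struct}
(1) Let $H\in\cH$. Either $H$ fixes a parabolic fixed point $p$ of $\Ga$, or $G_V\subset H\subset S_V$ for some cofinite $V$, which is cocompact if $H\in\cH_c$. Accordingly, $N(H)\subset Y_p$ or $N(H)\subset Y_V$.

(2) The following are equivalent: $g$ is generic; $g^{-1}Lo$ has dense image in $M$; $g$ lies in no $Y_p$ and in no $Y_W$ with $W$ proper and cofinite.
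\end{lemm}

\dem (1) Since $H$ contains a one-parameter unipotent subgroup, it fixes no point of $\HH^n$. Suppose that it fixes a point $p$ at infinity. Its Lie algebra $\mathfrak h$ then meets nontrivially the Lie algebra $\mathfrak n$ of the horospherical group at $p$. A loxodromic element of $H$ would have eigenvalues of a common modulus $\lambda\neq1$ on $\mathfrak h\cap\mathfrak n$, and of modulus $1$ on $\mathfrak h/(\mathfrak h\cap\mathfrak n)$. This is impossible, as $H$ is unimodular. So the infinite torsion free group $H\cap\Ga$ contains a parabolic element.

Suppose now that $H$ fixes no point at infinity. Let $\HH_V$ be a minimal $H$-invariant totally geodesic subspace. Then $V$ is Lorentzian and $H$ acts irreducibly on it. The only connected irreducible Lie subgroup of $\SO(V)$ is $\SO(V)^\circ$, by \cite[Theo.~1.1]{DO}. Since $\SO(V^\perp)$ is compact, we get $G_V\subset H$. As $H$ acts properly and transitively on $\HH_V$, the remaining assertions follow.

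(2) The first condition clearly implies the second. If $g\in Y_p$, then $g^{-1}Lo$ lies in a horosphere centered at $p$, whose image in $M$ is compact. If $g\in Y_W$, then $g^{-1}Lo$ lies in a level set of the distance to $\HH_W$. For $W$ proper and cofinite, the image of this level set in $M$ is closed and has measure zero. So the second condition implies the third. The third implies the first, by (1) applied to $H_g$. \cqfd

\begin{lemm}\label{lem:class}
Every chain class is contained either in one set $Y_p$, or in $\bigcup_{V\in\cK}Y_V$ for one cluster $\cK$. Moreover, $Y_p\cap Y_V=\emptyset$ if $V$ is cocompact.
\end{lemm}

\dem If $Y_p$ meets $Y_V$, then $p\in\partial_\infty\HH_V$. A geodesic ray ending at $p$ leaves every compact subset of $M$, so $V$ is not cocompact.

Let $V,V'$ be cocompact and let $g\in Y_V\cap Y_{V'}$. Then $H_g\subset S_V\cap S_{V'}$. Since $g$ lies in no $Y_p$, Lemma \ref{lem:struct} gives a Lorentzian subspace $V''$ with $G_{V''}\subset H_g$. The group $G_{V''}$ is generated by unipotent elements, so it acts trivially on $V^\perp$ and $V'^\perp$. Hence $V''\subset V\cap V'$, and $V,V'$ are adjacent. The result now follows from Lemma \ref{lem:struct} (1). \cqfd

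If $n\geq4$ and $M$ is arithmetic, then, since $M$ is noncompact, we may choose coordinates in which the quadratic form is proportional to a rational form $Q$ and $\Ga$ is commensurable with $\SO(Q,\ZZ)$ (see for instance \cite{LM}). By Godement's compactness criterion \cite{BHC}, a rational Lorentzian subspace on which $Q$ is anisotropic over $\QQ$ is cocompact.

\begin{lemm}\label{lem:arith}
In this situation, there are rational $\QQ$-anisotropic Lorentzian subspaces $V_1,\dots,V_m$ of dimension $4$ which span $\RR^{n,1}$ and contain a common rational Lorentzian subspace $\Pi'$ of dimension $3$.
\end{lemm}

\dem Choose a rational subspace of signature $(4,1)$. By Meyer's theorem, the restriction of $Q$ to it is the orthogonal sum of a rational hyperbolic plane and a positive definite ternary form $q$. By Hilbert's reciprocity law, $q$ is anisotropic over $\QQ_\ell$ for some prime $\ell$. Choose a rational number $c<0$ such that $c\det q$ is a square in $\QQ_\ell$.

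The form $q\perp\langle c\rangle$ is anisotropic over $\QQ_\ell$. Indeed, an isotropic quaternary form with square determinant has a totally isotropic plane, and this plane would meet the space of $q$. A hyperbolic plane represents $c$. We thus obtain a rational subspace $V$ of signature $(3,1)$ which is anisotropic over $\QQ_\ell$.

Write $V=\Pi'\oplus\RR v$, with $\Pi'$ rational Lorentzian and $v$ rational. Anisotropy is an open condition on the $\ell$-adic Grassmannian. Hence $\Pi'\oplus\RR v'$ is anisotropic of dimension $4$ for every rational vector $v'$ which is $\ell$-adically close to $v$. It is Lorentzian, since it contains $\Pi'$. Finitely many such vectors $v'$ span the whole space. \cqfd

\noindent{\bf Proof of Theorem \ref{theo:horo}. } Take $L=U$. Suppose that no cluster fills. By Lemma \ref{lem:class}, every chain class lies in some $Y_p$, or in some $Y_W$ with $W$ proper and cofinite. These sets are closed and contain no generic element. By Proposition \ref{prop:rate}, $M$ does not have arbitrarily slow dense horocycles.

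Conversely, let $\cK$ be a cluster which fills, and let $\cY=\{Y_V:V\in\cK\}$. Each $Y_p$ is disjoint from all members of $\cY$, hence is avoidable. By Proposition \ref{prop:slow} and Lemma \ref{lem:struct}, it remains to prove that $Y_W$ is avoidable when $W$ is proper and cofinite.

Let $D_V$ be the space of degenerate planes in $V$. It is a connected analytic manifold, homogeneous under $G_V$. The map $g\mapsto g^{-1}E$ from $Y_V$ to $D_V$ is open, since $Y_VG_V=Y_V$. So the preimage of a dense subset of $D_V$ is dense in $Y_V$.

Every $V\in\cK$ starts a sequence $V=V_0,V_1,\dots,V_j$ of successively adjacent members of $\cK$ with $V_j\not\subset W$. We prove by induction on $j$ that $Y_V\in\cY_j(Y_W)$.

If $V\not\subset W$, the planes contained in $W$ form a proper analytic subset of $D_V$, because the elements of $D_V$ span $V$. Hence $Y_V\in\cY_0(Y_W)$. This covers the case $j=0$.

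Assume now that $V\subset W$. By local finiteness, only finitely many $\Ga$-translates of $W$ contain $V$. So $\Ga'=\Ga_W\cap S_V^\circ$ has finite index in $\Ga_V$, and it projects to a cocompact lattice in $G_V$. For $\ga\in\Ga'$, the subspace $\ga V_1$ is adjacent to $V$, and the sequence $\ga V_1,\dots,\ga V_j$ ends with a subspace not contained in $W$. By induction,
$$
Y_{\ga V_1}\in\cY_{j-1}(Y_W)\quad\text{for every }\ga\in\Ga'\;.
$$
Choose a degenerate plane $E'$ in the Lorentzian subspace $V\cap V_1$. Its stabilizer in $G_V$ contains the horospherical subgroup fixing its isotropic line. This subgroup acts minimally on the quotient of $G_V$ by any cocompact lattice, by Veech's theorem \cite{Vee}. Therefore $\Ga'E'$ is dense in $D_V$. Since $\ga E'\subset V\cap\ga V_1$, the union of the sets $Y_V\cap Y_{\ga V_1}$ is dense in $Y_V$. This completes the induction, and proves the equivalence.

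If $n\leq3$, a cluster has only one member, which is proper and cofinite, so it does not fill. If $n\geq4$ and $M$ is arithmetic, the subspaces $V_i$ of Lemma \ref{lem:arith} are pairwise adjacent and span $\RR^{n,1}$, so their cluster fills. \cqfd

\noindent{\bf Proof of Theorem \ref{theo:plane}. } Take $L=G_\Pi$. Suppose first that $n\geq4$ and that $M$ is arithmetic. After conjugating $L$, we may assume that $\Pi$ is the subspace $\Pi'$ of Lemma \ref{lem:arith}. Let $P_i=G_{V_i}$ and $\cR_i=P_i\,G(\QQ)$, where $G(\QQ)$ is the group of rational matrices in $G$.

Identify the Lie algebra of $G$ with $\bigwedge^2\RR^{n,1}$. The sum of the Lie algebras $\bigwedge^2V_i$ contains $o\wedge\RR^{n,1}$, which generates it. So the groups $P_i$ generate $G$. For $q\in G(\QQ)$, the coset $P_iq$ is contained in $Y_{q^{-1}V_i}$. It is tame, because $q^{-1}V_i$ is rational and anisotropic. Finally, rational matrices are dense in $P_i$, as the Cayley transform shows. Hence $P_iq\cap\cR_j$ is dense in $P_iq$. Corollary \ref{coro:coset} gives arbitrarily slow dense planes.

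If $n\leq3$, every chain class lies in a single $Y_V$ with $V$ cocompact, by Lemma \ref{lem:class}. So Proposition \ref{prop:rate} applies.

Suppose finally that $n\geq4$ and that $M$ is not arithmetic. By \cite[Theo.~1.1]{BFMS}, there are only finitely many $\Ga$-orbits of maximal proper cofinite subspaces $W$. The corresponding subspaces $\HH_W$ thus form a locally finite family. Since $g\in Y_W$ implies $g^{-1}o\in\HH_W$, so do the sets $Y_W$. Their union is therefore closed. It contains $\cB$ and contains no generic element, so Proposition \ref{prop:rate} applies again. (Compare \cite[Lem.~2.4]{AL} for a related use of finiteness in dimension $3$.) \cqfd

\section{An application to the space of lattices}\label{sec:lat}

Let $G=\SL_n(\RR)$ and $\Ga=\SL_n(\ZZ)$. We identify $g\Ga$ with $g\ZZ^n$, and use the map $\Delta$ of the introduction, which is proper by Mahler's criterion. Let $L=U$ be a nontrivial connected unipotent subgroup, and write $U_g=g^{-1}Ug$.

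By \cite[Prop.~3.2]{Sha}, every $H\in\cH$ is of the form $\mathbf H(\RR)^\circ$, where $\mathbf H$ is a connected $\QQ$-group whose radical is unipotent. Moreover, the $\QQ$-group $\mathbf H_g$ attached to $H_g$ is the smallest one containing $U_g$. In particular, $g$ is not generic if $U_g$ lies in a proper $\QQ$-subgroup. If $H\in\cH_c$, the quotient of $\mathbf H$ by its radical is $\QQ$-anisotropic, by Godement's criterion \cite{BHC}.

\begin{prop}\label{prop:flag}
If $U$ preserves at least two subspaces of dimension $k$ for every $0<k<n$, then $U$ has arbitrarily slow dense orbits.
\end{prop}

\dem Every $U$-invariant subspace belongs to a $U$-invariant complete flag. Hence there are $U$-invariant complete flags $F_1,\dots,F_m$ with no common member other than $0$ and $\RR^n$. Let $P_i$ be the identity component of the stabilizer of $F_i$. Its unipotent radical $N_i$ contains $U$. Let $\cR_i$ be the set of $g$ such that the flag $g^{-1}F_i$ is rational. We check the hypotheses of Corollary \ref{coro:coset}.

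The Lie algebra generated by those of the $P_i$ contains a Borel subalgebra, so it is the stabilizer of a partial flag. The members of this flag belong to every $F_i$. Thus the groups $P_i$ generate $G$.

If $g\in\cR_i$, then $H=g^{-1}N_ig$ is a unipotent group defined over $\QQ$, so $H\cap\Ga$ is cocompact in $H$. The coset $P_ig$ lies in $N(H)$, hence is tame.

Let $g\in\cR_i$ and $F=g^{-1}F_i$. Any two complete flags have a common adapted basis. So there is $c\in G$ such that $c^{-1}F_i$ and $c^{-1}F_j$ are both rational. Since $\SL_n(\QQ)$ is transitive on rational flags, we may assume that $c^{-1}F_i=F$. Let $B$ be the stabilizer of $F$ in $G$. Then $P_ig$ is open in $cB$, and $cB(\QQ)$ is a dense subset of $cB$ contained in $\cR_j$. \cqfd

\noindent{\bf Proof of Theorem \ref{theo:flow}. } Let $U=\{u_t:t\in\RR\}$ and $L_T=\{u_t:|t|\leq T\}$.

(1) Write $\RR^n=A\oplus A'$, with $A,A'$ invariant of dimensions $a,a'\geq1$. Choose invariant complete flags $(A_i)$ and $(A'_i)$ in them. For $0<k<n$, we have $\max\{0,k-a'\}<\min\{a,k\}$. So there are at least two invariant subspaces of the form $A_i\oplus A'_{k-i}$. We conclude by Proposition \ref{prop:flag} and the last assertion of Theorem \ref{theo:ratner}.

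\smallskip
(2) Now the $U_g$-invariant subspaces are totally ordered by inclusion, and $U_g$ acts indecomposably on every nonzero subquotient. We first prove that
\begin{quote}
$(*)$ if $H\in\cH_c$ and $g\in N(H)$, then $U_g$ and $\mathbf H$ preserve the same rational subspaces.
\end{quote}
Let $0=V_0\subset\dots\subset V_s=\RR^n$ be a maximal chain of rational $\mathbf H$-invariant subspaces. Let $W$ be rational and $U_g$-invariant. Then $V_{i-1}\subset W\subset V_i$ for some $i$. The radical of $\mathbf H$ acts trivially on $V_i/V_{i-1}$, so the image $\mathbf S$ of $\mathbf H$ acting on this quotient is semisimple and $\QQ$-anisotropic. It has no nontrivial rational unipotent element. The stabilizer of $W/V_{i-1}$ in $\mathbf S$ is a $\QQ$-group, so its unipotent radical is trivial. Hence this stabilizer, which contains the image of $U_g$, preserves a complement of $W/V_{i-1}$. By indecomposability, $W$ is $V_{i-1}$ or $V_i$. This proves $(*)$.

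Let $\mathcal C$ be a chain class. By $(*)$, the set of rational $U_g$-invariant subspaces is the same for all $g\in\mathcal C$. Suppose that it contains a subspace $W$ other than $0$ and $\RR^n$. Then $U_g$ preserves $W$ for every $g\in\overline{\mathcal C}$, so no such $g$ is generic.

Otherwise, let $H\in\cH_c$ be any group whose tube meets $\mathcal C$. By $(*)$, $\mathbf H$ is irreducible over $\QQ$, hence semisimple. It contains a unipotent element with one Jordan block, so it is absolutely irreducible. It is not $\SL_n$, as $X$ is noncompact; in particular $n\geq3$. We use the following classification (see \cite[Theo.~11.6]{Kat}): a proper semisimple subalgebra of $\mathfrak{sl}_n(\mathbb C)$ containing a nilpotent element with one Jordan block is $\mathfrak{sl}_2$ in its irreducible representation, $\mathfrak{sp}_n$, $\mathfrak{so}_n$, or $\mathfrak g_2$ with $n=7$. Each of these preserves a nondegenerate bilinear form. By Schur's lemma, the $\mathbf H$-invariant bilinear forms therefore make up a line $b(H)$, and this line is rational.

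If $g\in\mathcal C\cap N(H)\cap N(H')$ with $H,H'\in\cH_c$, the same conclusions apply to $H_g$, which is contained in $H\cap H'$. Thus $b(H)=b(H_g)=b(H')$. So there is one nonzero rational bilinear form preserved by $U_g$ for every $g\in\mathcal C$, and hence for every $g\in\overline{\mathcal C}$. Since $n\geq3$, its stabilizer is a proper $\QQ$-subgroup. Again no element of $\overline{\mathcal C}$ is generic.

Let $\psi$ be given by Proposition \ref{prop:rate}, and let $\Lambda$ have a dense orbit. For arbitrarily large $T$, there is $t\in[-T,T]$ with $\Delta(u_t\Lambda)>\psi(T)\geq\psi(|t|)$. These times $t$ are unbounded, since $\psi(T)\to+\infty$. \cqfd

\noindent{\bf Proof of Theorem \ref{theo:pattern}. } The Lie algebra $\mathfrak u$ of $U$ is spanned by elementary matrices. Write $i\prec j$ if $E_{ij}\in\mathfrak u$. This is a strict partial order. A coordinate subspace $\RR^I$ is $U$-invariant exactly when $I$ is a lower set for this order.

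(1) We follow the argument given for $n=2$ in \cite[\S5]{AM1}. Suppose that $U_I\subset U$, so that $I$ is a lower set. Let $m=n-|I|$, and let $\pi$ be the orthogonal projection with kernel $\RR^I$. If $\Lambda=g\ZZ^n$ has a dense orbit, then $g^{-1}\RR^I$ is not rational. Hence $\pi(\Lambda)$ has rank at least $m+1$.

Choose $m+1$ vectors of $\Lambda$ with $\ZZ$-independent projections. By the pigeonhole principle, for every integer $N\geq1$, some integer combination $v$ of them satisfies
$$
\|v\|\leq CN\quad\text{and}\quad 0<\epsilon:=\|\pi(v)\|\leq CN^{-1/m}\;,
$$
where $C$ does not depend on $N$. There is $u\in U_I$ with $uv=\pi(v)$ and $\|u-1\|\leq\|v\|/\epsilon\leq C'\epsilon^{-m-1}$. Thus $\Theta_\Lambda(C'\epsilon^{-m-1})\geq\log\frac1\epsilon$. Letting $N\to+\infty$, we see that the upper limit is at least $\frac1{m+1}\geq\frac1n$.

(2) By Proposition \ref{prop:flag}, it suffices to show that $U$ contains some $U_I$ if it preserves only one subspace of some dimension $0<k<n$. In that case there is a unique lower set $I$ with $k$ elements. Let $i$ be maximal in $I$ and let $j$ be minimal in its complement. Then $i\prec j$, for otherwise $(I-\{i\})\cup\{j\}$ would be another lower set. By transitivity, $i\prec j$ for all $i\in I$ and $j\notin I$. That is, $U_I\subset U$. \cqfd

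\rem Theorem \ref{theo:flow} (1) also shows that, for these flows, no speed of equidistribution holds for all dense orbits, even along a sequence of times depending on the orbit. Let $\epsilon(T)$ decrease to $0$, and let $f_R=\min\{1,\max\{0,\Delta-R\}\}$. These functions are uniformly Lipschitz for a right-invariant metric, and have positive Haar integrals. Choose a rate $\psi$ so slow that $\int_Xf_{\psi(T)}\geq\epsilon(T)$ for large $T$. For the lattice $\Lambda$ given by the theorem, and for \emph{every} large $T$, the function $f_{\psi(T)}$ vanishes on $\{u_t\Lambda:0\leq t\leq T\}$. Its time average therefore differs from its integral by at least $\epsilon(T)$.

\end{document}
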